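\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\VV{\mathcal V}
\def\EE{\mathcal E}
\def\re{\operatorname{Re}}
\def\res{\operatorname{res}}
\def\tr{\operatorname{tr}}
\def\sech{\operatorname{sech}}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}
\title[The Adamyan--Arov--Krein theorem on Riemann surfaces]
{The Adamyan--Arov--Krein theorem\\ on finite Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact form of the Adamyan--Arov--Krein theorem, for scalar and matrix functions, on every finite bordered Riemann surface. The number of poles needed to solve a bounded interpolation problem is the number of negative squares of Abrahamse's Pick matrices, when the squares are required to vary continuously over the torus of characters. Counting negative eigenvalues gives the right answer for all scalar data if and only if the first Betti number of the surface is at most two.
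\end{abstract}
\maketitle

Let $\phi$ equal $1$ on the outer and $-1$ on the inner boundary circle of the annulus $q<|z|<1$. How well can $\phi$ be approximated by a meromorphic function with $m$ poles in the annulus? A suitable multiple of $(z^m-q^{m/2})/(z^m+q^{m/2})$ has error $\sech(\frac m2\log q)$. On the disc, the theorem of Adamyan, Arov and Krein \cite{AAK} identifies the least error in such a problem with the $s$-number $s_m$ of a Hankel operator. The annulus carries a circle of Hardy spaces, given by the weights $|z|^{2\alpha}$, and the Hankel operators of $\phi$ on these spaces have singular values $\sech((n+\alpha+\frac12)\log q)$, $n\in\Z$. No single $\alpha$ gives the right error for every $m$, but the maximum of $s_m$ over $\alpha$ does. We shall show that this rule holds for every symbol on every domain with one or two holes, that it fails on every domain with three or more, and that it has an exact replacement on every finite Riemann surface.

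The question behind this paper is the one which led Agler and Young to pseudomultipliers \cite{AY1}: when Pick's theorem extends to a new setting, does the Adamyan--Arov--Krein theorem go with it? For a single reproducing kernel they proved that it does so only for close relatives of the Szeg\H{o} kernel \cite{AY2}. The classical extension of Pick's theorem to multiply connected domains, however, uses a \emph{family} of kernels. It is due to Abrahamse \cite{Ab}, and for matrix functions to Ball \cite{B}; see \cite{Y} for the associated Nehari problem. These results do not allow poles. For approximation with poles the closest result we know is that of Prokhorov \cite{Pr}. On a plane domain with $g$ holes, he compares the least error $\Delta_m$ for a continuous symbol with the $s$-numbers of one Hankel operator: $s_m\le\Delta_m$, and $\Delta_{m+g}\le s_m$ for $m\ge g$.

Let $R$ be a finite bordered Riemann surface with first Betti number $g$. An interpolation problem on $R$ has a Pick matrix $P_\alpha$ for each point $\alpha$ of a $g$-dimensional torus. Our main results are as follows.
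\begin{enumerate}
\item The problem is solvable with $m$ poles if and only if $P_\alpha+A_\alpha A_\alpha^*\ge0$ for some matrix $A_\alpha$ which has $m$ columns and depends \emph{continuously} on $\alpha$ (Theorem \ref{tpick}). There is a corresponding exact formula for $\Delta_m$ (Theorem \ref{tmain}).
\item If $g\le2$, it is necessary and sufficient that every $P_\alpha$ have at most $m$ negative eigenvalues. In general this condition gives a solution with $m+\lfloor g/2\rfloor$ poles (Theorem \ref{tcount}).
\item On every surface with $g\ge3$ the eigenvalue condition is insufficient, already for $m=1$ (Theorem \ref{tfail}). As many as $g/3$ extra poles can be needed (Theorem \ref{tloss}).
\item The exact formula extends to matrix functions (Theorem \ref{tmatrix}). On the annulus it again reduces to a maximum of $s$-numbers (Corollary \ref{cann}).
\end{enumerate}

The proof of (1) combines duality and factorization, as in \cite{Ab}, with a theorem of Borsuk--Ulam type. The use of Borsuk's theorem on families of Blaschke products is due to Fisher and Micchelli \cite{FM}, and Baratchart and Seyfert \cite{BS} used related ideas for meromorphic approximation on the disc. The topology behind (2) is akin to the comparison theory of positive matrix functions \cite{T} and to the time-reversal argument for Bloch bundles \cite{Pa}.

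Throughout, $\bar R=R\cup\partial R$ is regarded as one half of its double $X$, a compact surface of genus $g$. We write $\OO$ for the algebra of functions holomorphic near $\bar R$. By the theory of open Riemann surfaces \cite{F}, functions in $\OO$ may have any prescribed finite set of zeros or values in $\bar R$. Also there are a zero-free holomorphic differential $\omega$ near $\bar R$, and zero-free $Z_1,\dots,Z_g\in\OO$ whose winding numbers along a homology basis are $\delta_{jk}$. For a plane domain take $\omega=dz$ and $Z_j=z-c_j$, with $c_j$ in the $j$th hole.

Integrals are over $\partial R$, and $L^p$ refers to the measure $|\omega|$. We use the theorem of Read and Royden \cite{Re,Ro} on the Hardy spaces $H^p$ of $R$: a function $f\in L^p$ belongs to $H^p$ if and only if $\int fv\omega=0$ for all $v\in\OO$, and every measure on $\partial R$ which annihilates $\OO$ lies in $H^1\omega$. Zeros are counted with multiplicity. We denote by $H^\infty_m$ the set of quotients $F/p$, where $F\in H^\infty$ and $p\in\OO$ has at most $m$ zeros in $R$ and none on $\partial R$. Finally, $s_m(T)$ is the distance from an operator $T$ to the operators of rank at most $m$.

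\section{Negative squares of a family of kernels}

For $\alpha\in\R^g$ put $W_\alpha=\prod|Z_j|^{\alpha_j}$. Let $L^2_\alpha$ and $H_\alpha$ be $L^2$ and $H^2$ with the norm
$$\|f\|_\alpha^2=\int|f|^2W_\alpha^2\,|\omega|.$$
Each $H_\alpha$ is a Hilbert space of functions on $R$; call its kernel $k_\alpha$. For $\nu\in\Z^g$, multiplication by $Z^\nu=\prod Z_j^{\nu_j}$ is a unitary map of $H_{\alpha+\nu}$ onto $H_\alpha$. Fix $z_0\in R$. The following standard fact shows that these weights represent all others.

\begin{lemma}\label{lweight}
A positive function $W\in C^1(\partial R)$ can be written uniquely as $|e^F|W_\alpha$, where $\alpha\in\R^g$ and $F$ is holomorphic in $R$, continuous on $\bar R$ and real at $z_0$. Both $\alpha$ and $F\in C(\bar R)$ depend continuously on $W$. If $W$ is real analytic then $F\in\OO$.
\end{lemma}
\begin{proof}
Let $u$ be the harmonic extension of $\log W$. There is exactly one $\alpha$ for which $u-\log W_\alpha$ has a single-valued conjugate. The remaining assertions follow from Privalov's theorem on conjugate functions and from reflection.
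\end{proof}

Fix $\phi\in L^\infty$ and $\beta\in\R^g$. The principal case is $\beta=0$; other values are needed for interpolation. Define
$$\Delta_m(\phi)=\inf\{\|(\phi-h)W_\beta\|_\infty:h\in H^\infty_m\}.$$
The \emph{Hankel operator} $\Gamma_\alpha:H_\alpha\to L^2_{\alpha+\beta}/H^2$ sends $f$ to the class of $\phi f$. By duality,
\begin{equation}\label{form}
\|\Gamma_\alpha f\|=\sup\Bigl\{\Bigl|\int\phi f\eta\,\omega\Bigr|:\eta\in H^2,\ \|\eta\|_{-\alpha-\beta}\le1\Bigr\}.
\end{equation}
As operators on the fixed space $H^2$, the moduli $|\Gamma_\alpha|$ depend continuously on $\alpha$ and satisfy $Z^\nu|\Gamma_{\alpha+\nu}|=|\Gamma_\alpha|Z^\nu$. We may therefore set
$$\sigma_m(\phi)=\max_\alpha s_m(\Gamma_\alpha).$$
By Lemma \ref{lweight} this is also the maximum over all positive $C^1$ weights. For $\beta=0$ it is thus independent of the choice of $\omega$ and the $Z_j$.

\begin{definition}
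A \emph{periodic functional} is a norm continuous map $\alpha\mapsto\ell_\alpha$ from $\R^g$ to the dual of $H^2$ such that $\ell_{\alpha+\nu}(f)=\ell_\alpha(Z^\nu f)$ for all $\nu\in\Z^g$.

A continuous $\Z^g$-periodic family of Hermitian $n\times n$ matrices $P_\alpha$ has \emph{at most $m$ negative squares over the torus} if $P_\alpha+A_\alpha A_\alpha^*\ge0$ for some continuous $\Z^g$-periodic family of $n\times m$ matrices $A_\alpha$.
\end{definition}

\begin{example}\label{eeval}
Choose branches of the $\log Z_j$ near $b\in R$, and use them to define $Z^\alpha$. Then $f\mapsto(Z^\alpha f)(b)$ is a periodic functional. So is any derivative of $Z^\alpha f$ at $b$.
\end{example}

\begin{example}
Let $-P_\alpha$ be the projection onto a non-trivial line bundle over the $2$-torus. Each $P_\alpha$ has one negative eigenvalue. The family nevertheless has more than one negative square over the torus, since a single column $A_\alpha$ would be a zero-free section of the bundle.
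\end{example}

\section{Meromorphic approximation and the Pick matrices}

The number $s_m(T)$ is the least norm of $T$ on the common kernel of $m$ functionals. Our first theorem says that the same recipe, with periodic functionals, computes $\Delta_m$.

\begin{theorem}\label{tmain}
The following are equivalent for $\phi\in L^\infty$, $m\ge0$ and $t\ge0$.
\begin{enumerate}
\item There exists $h\in H^\infty_m$ such that $\|(\phi-h)W_\beta\|_\infty\le t$;
\item $\Delta_m(\phi)\le t$;
\item There are periodic functionals $\ell^1,\dots,\ell^m$ such that, for every $\alpha$,
$$\|\Gamma_\alpha f\|\le t\|f\|_\alpha\quad\text{whenever }\ell^1_\alpha(f)=\dots=\ell^m_\alpha(f)=0.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose (1) holds, with $h=F/p$. Then (2) is clear. The subspace $pH^2$ is the common kernel of at most $m$ of the functionals in Example \ref{eeval}. For $f\in pH^2$ we have $hf\in H^2$, and so
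$$\|\Gamma_\alpha f\|\le\|(\phi-h)f\|_{\alpha+\beta}\le t\|f\|_\alpha.$$
This gives (3). Now suppose that (1) fails. We show that (2) and (3) fail.

\emph{Denominators.} Given $a_0\in\bar R$, pick $q\in\OO$ whose only zero in $\bar R$ is a simple one at $a_0$, and put $q_a=q-q(a)$ for $a\in X$ near $a_0$. Near a point $a_0\notin\bar R$ put $q_a=1$. Products of these give, locally in $y=(a_1,\dots,a_m)\in X^m$, functions $p_y\in\OO$ whose zeros in $\bar R$ are the $a_j$ lying in $\bar R$. The quotient of two such local choices is zero-free and jointly holomorphic.

\emph{Duality.} For each $y$ there exists $u\in p_y\OO$ such that
\begin{equation}\label{cert}
\re\int\phi u\omega>t\int|u|W_{-\beta}|\omega|.
\end{equation}
Otherwise the Hahn--Banach theorem gives $\psi$ with $|\psi|W_\beta\le t$ such that $(\phi-\psi)\omega$ annihilates $p_y\OO$. Write $p_y=pp'$, where $p'$ collects the factors $q_a$ with $a\in\partial R$. For each of these, $q_a/q_{a'}\to1$ boundedly almost everywhere as $a'\to a$ along the outer normal. Hence the $L^1$ closure of $p'\OO$ contains $\OO$, and $(\phi-\psi)p\in H^\infty$. Thus $h=\phi-\psi$ satisfies (1), contrary to assumption.

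By compactness there are $t'>t$, a finite open cover $\{U_i\}$ of $X^m$, denominators $p^i_y$ on $U_i$ and $v_i\in\OO$ such that $p_y^iv_i$ satisfies \eqref{cert}, with $t'$ in place of $t$, for all $y\in U_i$. For any $h\in H^\infty_m$ we have $\int hp^i_yv_i\omega=0$ for suitable $y$ and $i$. It follows that $\Delta_m(\phi)\ge t'$, so (2) fails.

\emph{Factorization.} Take a partition of unity $\{\chi_i\}$ subordinate to the cover, and put
$$u_y=\sum\chi_i(y)p^i_yv_i,\qquad N_y=\sum\chi_i(y)|p^i_y|^2,\qquad Q_y=|u_y|^2W_{-\beta}^2/N_y.$$
By convexity $u_y$ satisfies \eqref{cert}. For $y\in U_i$ we have $u_y/p^i_y\in\OO$, and $N_y/|p^i_y|^2$ is smooth and positive on $\partial R$. These functions, and hence $Q_y$, depend continuously on $y$ in $C^1(\partial R)$. Choose $\epsilon>0$ so small that, for all $y$,
$$\re\int\phi u_y\omega>tI_y,\quad\text{where } I_y=\int\sqrt{(N_y+\epsilon)(Q_y+\epsilon)}\,|\omega|.$$
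Lemma \ref{lweight} provides $\alpha=\alpha^i(y)$ and $f=f^i_y=p^i_ye^F$, continuous in $y\in U_i$, such that
\begin{equation}\label{modulus}
|f|^2W_\alpha^2=N_y\sqrt{\frac{Q_y+\epsilon}{N_y+\epsilon}}\quad\text{on }\partial R.
\end{equation}
Then $\eta=u_y/f$ lies in $H^2$, and $|\eta|^2W_{-\alpha-\beta}^2$ is the right side of \eqref{modulus} with $N_y$ and $Q_y$ interchanged. Both $\|f\|_\alpha^2$ and $\|\eta\|^2_{-\alpha-\beta}$ are therefore at most $I_y$. By \eqref{form},
\begin{equation}\label{big}
\|\Gamma_{\alpha^i(y)}f^i_y\|>t\|f^i_y\|_{\alpha^i(y)}\quad\text{for all }y\in U_i.
\end{equation}

\emph{A degree argument.} On $U_i\cap U_j$ the quotient $f^i_y/f^j_y$ is zero-free, and so has the form $Z^\nu e^F$. The right side of \eqref{modulus} does not depend on $i$. By the uniqueness in Lemma \ref{lweight},
$$\alpha^j(y)=\alpha^i(y)+\nu,\qquad f^i_y=c_{ij}(y)Z^\nu f^j_y,$$
where $c_{ij}(y)$ is a unimodular constant. The $c_{ij}$ form a continuous cocycle and define a complex line bundle $\mathcal L$ on $X^m$. For any periodic functional $\ell$, the functions $\ell_{\alpha^i(y)}(f^i_y)$ make up a section of $\mathcal L$. Thus $m$ periodic functionals give a section of $\mathcal L^{\oplus m}$, a bundle whose rank is the complex dimension of $X^m$.

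Consider first the evaluations of Example \ref{eeval} at distinct points $b_1,\dots,b_m$ of $R$. Their section vanishes exactly when $y$ is a permutation of $(b_1,\dots,b_m)$. Near such a point its components are, in local coordinates, the differences $b_k-a_{j(k)}$ multiplied by zero-free continuous functions. Each zero has index $1$, and so $\mathcal L^{\oplus m}$ has Euler number $m!\ne0$. Consequently \emph{every} continuous section has a zero. Any $m$ periodic functionals therefore annihilate some $f^i_y$ at $\alpha^i(y)$, and \eqref{big} shows that (3) fails.
\end{proof}

Now let $\lambda_1,\dots,\lambda_n\in R$ be distinct and let $w_1,\dots,w_n\in\C$. We say that these data are \emph{solvable with $m$ poles} if there are $F\in H^\infty$ and $p\in\OO$, where $p$ has at most $m$ zeros in $R$ and none on $\partial R$, such that
$$|F|\le|p|\text{ a.e. on }\partial R,\qquad F(\lambda_i)=w_ip(\lambda_i)\quad\text{for }1\le i\le n.$$
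As on the disc, $F/p$ may miss a value at the cost of one pole. When given the values $w_i$ at the $\lambda_i$, it multiplies $pH^2$ contractively into each $H_\alpha$, and so is an $m$-pseudomultiplier in the sense of \cite{AY1}. The \emph{Pick matrices} of the data are
$$P_\alpha=\Bigl[(1-w_i\bar w_j)\,Z^\alpha(\lambda_i)k_\alpha(\lambda_i,\lambda_j)\overline{Z^\alpha(\lambda_j)}\Bigr]_{i,j=1}^n.$$
The factors $Z^\alpha(\lambda_i)$, formed with fixed branches, serve to make $P_\alpha$ periodic.

\begin{theorem}\label{tpick}
The data are solvable with $m$ poles if and only if $P_\alpha$ has at most $m$ negative squares over the torus.
\end{theorem}

\begin{proof}
Let $\kappa_i\in H_\alpha$ represent the functional $f\mapsto(Z^\alpha f)(\lambda_i)$. Let $\Pi$ be the projection onto the span of the $\kappa_i$, and define $T$ on this span by $T\kappa_i=\bar w_i\kappa_i$. These objects are continuous in $\alpha$ and are respected by the unitaries $Z^\nu$. For $x=\sum c_i\kappa_i$,
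\begin{equation}\label{gram}
\|x\|^2-\|Tx\|^2=c^*P_\alpha c.
\end{equation}
Choose $w\in\OO$ with $w(\lambda_i)=w_i$, and $B\in\OO$ whose zeros in $\bar R$ are simple ones at the $\lambda_i$. By Lemma \ref{lweight} we can arrange that $|B|=W_\beta$ on $\partial R$ for some $\beta$. Put $\phi=w/B$. The substitution $F/p=w-Bh$ shows that solvability with $m$ poles is condition (1) of Theorem \ref{tmain} with $t=1$. Moreover
\begin{equation}\label{compress}
\|\Gamma_\alpha f\|=\|\Pi(wf)\|_\alpha=\|T^*\Pi f\|_\alpha.
\end{equation}

Suppose $P_\alpha+A_\alpha A_\alpha^*\ge0$ and put $Cx=A_\alpha^*c$, so that $\|Tx\|^2\le\|x\|^2+\|Cx\|^2$. The components of $CT^*\Pi$ are $m$ periodic functionals. If they annihilate $f$, then $x=T^*\Pi f$ satisfies
$$\|x\|^2=\langle f,Tx\rangle\le\|f\|\,\|x\|.$$
By \eqref{compress} and Theorem \ref{tmain} the data are solvable.

Conversely, let $(F,p)$ be a solution. We saw above that $T^*\Pi$ is then contractive on $pH^2$. Apply the Gram--Schmidt process to the vectors representing the independent periodic functionals which define $pH^2$. This gives an orthonormal basis $e_1,\dots,e_l$ of $H_\alpha\ominus pH^2$, with $l\le m$, which is continuous in $\alpha$ and respected by the $Z^\nu$. On taking adjoints we obtain
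$$\|Tx\|^2\le\|x\|^2+\sum_k|\langle Tx,e_k\rangle|^2.$$
Define $A_\alpha$ by $A_\alpha^*c=(\langle Tx,e_k\rangle)_k$, adding zero columns if $l<m$.
\end{proof}

\section{Counting eigenvalues}

We next ask when the continuity requirement can be dropped.

\begin{theorem}\label{tcount}
For every $\phi\in L^\infty$ and $m\ge0$,
$$\Delta_{m+\lfloor g/2\rfloor}(\phi)\le\sigma_m(\phi)\le\Delta_m(\phi).$$
If $g\le2$ then $\Delta_m(\phi)=\sigma_m(\phi)$, and interpolation data are solvable with $m$ poles if and only if every $P_\alpha$ has at most $m$ negative eigenvalues.
\end{theorem}

\begin{proof}
The inequality $\sigma_m\le\Delta_m$ follows from Theorem \ref{tmain}. By \eqref{gram} and \eqref{compress}, $P_\alpha$ has at most $m$ negative eigenvalues exactly when $s_m(\Gamma_\alpha)\le1$, so the last assertion follows from the one before it. Fix $t>\sigma_m$. We must show that $\Delta_M\le t$, where $M=m$ if $g=2$ and $M=m+\lfloor g/2\rfloor$ otherwise. By Theorem \ref{tmain} we may assume $m\ge1$.

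Choose disjoint open intervals $J_0<J_1<\dots<J_g$ in $(\sigma_m,t)$. The spectrum of $|\Gamma_\alpha|$ above $\sigma_m$ consists of at most $m$ eigenvalues. Hence we can triangulate $\R^g/\Z^g$ so finely that, for each closed $d$-simplex $S$, some $\tau_S\in J_d$ lies outside the spectrum of $|\Gamma_\alpha|$ for all $\alpha\in S$. Lift the triangulation to $\R^g$. The spectral subspaces of $|\Gamma_\alpha|$ for $(\tau_S,\infty)$ form a vector bundle $E_S$ over $S$, of rank at most $m$. On a face $S'$ of $S$ we have $E_S\subset E_{S'}$.

It is enough to find operators $G_\alpha:H^2\to\C^M$, with periodic functionals as components, such that $G_\alpha$ is injective on $E_S(\alpha)$ whenever $\alpha\in S$. Indeed, let $Y_\alpha$ be the positive part of $|\Gamma_\alpha|-t$. The components of $G_\alpha Y_\alpha$ are then periodic functionals with common kernel $\ker Y_\alpha$. On this kernel $\|\Gamma_\alpha f\|\le t\|f\|_\alpha$, and Theorem \ref{tmain} applies.

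We construct $G$ on successive skeleta, treating one simplex in each $\Z^g$-orbit and extending by $G_{\alpha+\nu}=G_\alpha Z^\nu$. There is no difficulty at vertices. Suppose $G$ is defined on the boundary of a $d$-simplex $S$. Trivialize $E_S$, and let $k$ be its rank. Then $G|E_S$ maps the $(d-1)$-sphere $\partial S$ into the space of $M\times k$ matrices of rank $k$. If this map is null-homotopic we extend it over $S$, and extend $G|E_S^\perp$ in any continuous way. The space in question retracts onto a complex Stiefel manifold and is $2(M-k)$-connected. Since $d-1\le2\lfloor g/2\rfloor$, the construction succeeds when $M=m+\lfloor g/2\rfloor$.

Now let $g=2$ and $M=m$. The construction succeeds on edges and on triangles with $k<m$. On a triangle with $k=m$ the only obstruction is the winding number of $\det(G|E_S)$ round $\partial S$. We can remove it by multiplying the first component of $G$, along one edge, by a suitable loop in the unit circle based at $1$. This affects only one other triangle of the torus. Working inwards from the leaves of a spanning tree of the dual graph, we remove all obstructions except the one at the root. If some triangle has $k<m$, we take it as the root and are done.

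Otherwise all the $E_S$ have rank $m$. They fit together into a bundle $E$ on the torus, whose fibre is spanned by the first $m$ Schmidt vectors of $\Gamma_\alpha$. The bilinear form $\int\phi f\eta\,\omega$ is symmetric, so by \eqref{form} $\Gamma_{-\alpha-\beta}$ is the transpose of $\Gamma_\alpha$. The form therefore pairs $E(\alpha)$ and $E(-\alpha-\beta)$ non-degenerately. It is also unchanged when $(f,\eta)$ is replaced by $(Z^\nu f,Z^{-\nu}\eta)$. Thus the pullback of $E$ by $\alpha\mapsto-\alpha-\beta$ is the dual of $E$. This map preserves the orientation of the $2$-torus, whence $c_1(E)=-c_1(E)$. So $E$ is trivial, and we take for $G$ the projection onto $E$ followed by a trivialization.
\end{proof}

\noindent{\bf Note.} When $g\le2$ and $\phi$ is continuous, best approximants come from Schmidt vectors, as they do on the disc. Let $\alpha$ maximize $s_m(\Gamma_\alpha)$, let $t$ be the maximum, and let $h=F/p$ be a best approximant. Some non-zero $f\in pH^2$ lies in the span of the first $m+1$ Schmidt vectors of the compact operator $\Gamma_\alpha$. Then
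$$t\|f\|_\alpha\le\|\Gamma_\alpha f\|\le\|(\phi-h)f\|_{\alpha+\beta}\le t\|f\|_\alpha.$$
Hence $f$ is a Schmidt vector for $t$, and $hf$ is the projection of $\phi f$ onto $H_{\alpha+\beta}$. If $t$ is a simple singular value, this determines $h$.

\section{Surfaces on which the eigenvalue count fails}

The topological obstructions of the last section really do occur, whatever the conformal structure. In this section $\beta=0$.

\begin{theorem}\label{tfail}
Let $g\ge3$. There is a continuous $\phi$ with $\sigma_1(\phi)<\Delta_1(\phi)$. There are also interpolation data which are not solvable with one pole, although every $P_\alpha$ has at most one negative eigenvalue.
\end{theorem}

The symbol will be a small perturbation of a unimodular function $e$. To first order, both $\sigma_1$ and $\Delta_1$ are governed by a linear functional on the cone of differentials which are extremal for $e$. We begin by constructing this cone and a suitable functional.

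Write $b\mapsto b^*$ for the reflection of $X$ in $\partial R$. For a meromorphic function or differential $u$ on $X$, let $\tilde u$ be the complex conjugate of its pullback by the reflection. Then $\tilde u$ is meromorphic and equals $\bar u$ along $\partial R$. Let $h^0(D)$ be the dimension of the space of meromorphic functions on $X$ with poles bounded by the divisor $D$.

Choose a point of $\partial R$ which is not a Weierstrass point of $X$. Take a disc $V$ about it, with a coordinate $x$ real on $\partial R$, so small that no non-zero holomorphic differential on $X$ has $g$ zeros in $V$. By the Riemann--Roch theorem, for effective $D$ supported in $V$,
\begin{equation}\label{rr}
h^0(D)=\max(1,\deg D-g+1).
\end{equation}
If $\deg D=g-1$ there is, up to scalars, just one holomorphic differential vanishing on $D$, and it has no further zeros in $V$.

Let $D_0=\zeta_1+\dots+\zeta_{g-1}$, where the $\zeta_i\in V\cap\partial R$ are distinct, and let $\theta_0=\tilde\theta_0$ be the corresponding differential. Write $\theta_0=f_0\,dx$. The real numbers $f_0'(\zeta_i)$ alternate in sign along $\partial R$. \emph{Since $g-1\ge2$}, there are $y_i>0$ with $\sum y_if_0'(\zeta_i)=0$. Hence there are scalars $y_i'$ such that
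$$\sum\bigl(y_if'(\zeta_i)+y_i'f(\zeta_i)\bigr)=0$$
for every holomorphic differential $f\,dx$ on $X$. This is the residue criterion for the existence of a meromorphic function $\rho$ with principal parts $y_i(x-\zeta_i)^{-2}+y_i'(x-\zeta_i)^{-1}$ and no other poles. On averaging with $\tilde\rho$ and adding a constant we may suppose that $\rho=\tilde\rho$ and that $\rho>0$ on $\partial R$.

Put $\rho_t=1+t\rho$. For small $t>0$ its divisor is $D_t+D_t^*-2D_0$, where $D_t$ lies in $R\cap V$ and tends to $D_0$ as $t\to0$. Let $\theta_t$ be the holomorphic differential vanishing on $D_t$, scaled so that $\theta_t\to\theta_0$, and set
$$r_t=\rho_t\theta_0^2/(\theta_t\tilde\theta_t).$$
Then $r_0=1$, but $r_t$ is non-constant for small $t>0$. To see this, write the divisor of $\theta_t$ as $D_t+D_t'$, where $D_t'$ lies outside $V$. If $r_t$ is constant then $D_t'$ is supported on $D_0'$. As $D_t'\to D_0'$, this forces $D_t'=D_0'$ when $t$ is small. Then $\theta_t/\theta_0$ is non-constant with poles bounded by $D_0$, contrary to \eqref{rr}.

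Fix a small $t_1>0$. The function $r_{t_1}=\tilde r_{t_1}$ is surjective and is non-negative on $\partial R$, so its real part is negative on a non-empty open subset of $R$. Choose $a$ in this set such that $\theta_0$, $\theta_{t_1}$ and $\tilde\theta_{t_1}$ do not vanish at $a$, and $h^0(a+a^*)=1$. The last condition fails only where the reflection agrees with a hyperelliptic involution, and that cannot happen on an open set.

Let $\xi_0$ be a holomorphic differential near $\bar R$ with divisor $2a+2D_0$. Its zeros on $\partial R$ are double, so there is a continuous unimodular function $e$ with $e\xi_0=|\xi_0|$ on $\partial R$. Put $\|\xi\|=\int|\xi|$ and
$$\PP=\{\xi\in H^1\omega:e\xi\ge0\text{ on }\partial R\}.$$
Let $\VV$ be the real space of differentials $\xi_0v$, where $v=\tilde v$ has poles bounded by $2a+2a^*+2D_0$. It has dimension $g+3$. For $t>0$ the differential $\xi_0\rho_t\in\PP$ has no zeros on $\partial R$. The reflection principle for $H^1$ functions, applied to $\xi/(\xi_0\rho_t)$, shows that $\PP\subset\VV$. Thus $\PP$ is a closed cone in $\VV$, with $\xi_0\rho_t$ in its interior.

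For $\xi=\xi_0v\in\VV+i\VV$, let $L(\xi)$ be the coefficient of the double pole of the quadratic differential $v\theta_0^2$ at $a$. It is a fixed non-zero multiple of $(\xi/\omega)(a)$. Suppose that $t\in\{0,t_1\}$ and that $u$ is non-constant, with poles bounded by $a+a^*+D_t$. Then $u\theta_t$ has at most simple poles at $a$ and $a^*$, and no others. Its two residues are opposite, and they are non-zero because $h^0(D_t)=1$. The residue of $\tilde u\tilde\theta_t$ at $a$ is the conjugate of that of $u\theta_t$ at $a^*$. Therefore
\begin{equation}\label{sign}
\re L(\xi_0\rho_tu\tilde u)=-\re r_t(a)\,|\res_a(u\theta_t)|^2\quad
\begin{cases}<0&\text{if }t=0,\\ >0&\text{if }t=t_1.\end{cases}
\end{equation}
The example rests on this change of sign. For $\epsilon,\delta>0$ define real linear functionals on $\VV$ by
$$\mu(\xi)=\sum_i\frac{e\xi}{|\omega|}(\zeta_i),\qquad
\Lambda(\xi)=\re L(\xi)+\epsilon\Bigl(\delta\int e\xi-\mu(\xi)\Bigr).$$

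By a \emph{pencil} we mean a $2\times2$ matrix $[\xi_{jk}]$ over $\VV+i\VV$ such that $\xi_{11}\xi_{22}=\xi_{12}\xi_{21}$ and, for each $c\in\C^2$, the differential $\xi[c]=\sum c_j\bar c_k\xi_{jk}$ belongs to $\PP$ and has norm $|c|^2$. The pencils form a compact set, which is invariant under unitary changes of the variable $c$.

\begin{lemma}\label{lpencil}
If $\epsilon$ and $\delta$ are small enough, no pencil satisfies $\Lambda(\xi[c])\ge0$ for all $c$.
\end{lemma}
\begin{proof}
Suppose there are such pencils for a sequence $(\epsilon,\delta)\to(0,0)$. The matrix $[L(\xi_{jk})]$ is singular, so after a unitary change we may assume $L(\xi_{11})=0$. Then $\mu(\xi_{11})\le\delta$. A limiting pencil satisfies
$$\re L(\xi[c])\ge0\text{ for all }c,\qquad L(\xi_{11})=\mu(\xi_{11})=0.$$
Since $e\xi_{11}\ge0$, the differential $\xi_{11}$ vanishes doubly at each $\zeta_i$. So $\xi_{11}/\xi_0$ has poles bounded by $a+a^*$, and is a positive constant.

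The non-negative Hermitian form $\re L(\xi[c])$ has a zero diagonal entry, whence $L(\xi_{12})+\overline{L(\xi_{21})}=0$. Also $L(\xi_{12})L(\xi_{21})=0$. Thus both $\xi_{12}$ and $\xi_{21}$ vanish at $a$. Put $u=\xi_{21}/\xi_{11}$, so that $\tilde u=\xi_{12}/\xi_{11}$ and $\xi_{22}=\xi_{11}u\tilde u$. The poles of $u$ at $a$ and $a^*$ are at most simple. So are those at the $\zeta_i$, since $\xi_{22}$ is holomorphic there, and $u$ has no others. Finally $u$ is non-constant, for otherwise $\xi[c]=0$ for some $c\ne0$. Now \eqref{sign} gives $\re L(\xi_{22})<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lpoint}
Fix $\delta>0$. If $\epsilon$ is small enough, then for every $b\in R$ some $\xi\in\PP$ vanishes at $b$ and has $\Lambda(\xi)>0$.
\end{lemma}
\begin{proof}
The functional $\delta\int e\xi-\mu(\xi)$ is positive at $\xi_0$, and hence at $\xi_0\rho_t$ for some $t>0$. For $b$ near $a$, map $\VV$ to $\C^2$ by taking the value of $\xi/\omega$ at $a$ and its divided difference at $a,b$ in a local coordinate. When $b=a$ the kernel contains $\xi_0\rho_t$ and has dimension $h^0(2D_0)=g-1$, so the map is onto. The kernel therefore varies continuously with $b$ near $a$. For all $b$ in a neighbourhood $U$ of $a$, independent of $\epsilon$, it contains some $\xi\in\PP$ with $\delta\int e\xi>\mu(\xi)$. This $\xi$ vanishes at $a$ and $b$, and so $\Lambda(\xi)>0$.

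By the Riemann--Roch theorem there is a non-constant $u$ with poles bounded by $a+a^*+D_{t_1}$, a divisor of degree $g+1$. The only pole of $\tilde u$ in $\bar R$ is at $a$. For $b\in R\setminus U$ put
$$\xi=\xi_0\rho_{t_1}\bigl(u-\overline{\tilde u(b)}\bigr)\bigl(\tilde u-\tilde u(b)\bigr).$$
These differentials form a bounded subset of $\PP$, and $\xi$ vanishes at $b$. By \eqref{sign}, $\re L(\xi)$ is positive and independent of $b$. Hence $\Lambda(\xi)>0$ for all these $b$ once $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tfail}]
Fix $\delta$ and $\epsilon$ so that both lemmas apply. Since $\VV$ is finite-dimensional, there is a continuous real function $\psi$ with $\Lambda(\xi)=\int\psi e\xi$ on $\VV$. For $\tau>0$ let $\phi_\tau=(1+\tau\psi)e$. Given $h\in H^\infty_1$, Lemma \ref{lpoint} provides $\xi\in\PP$ with $\int h\xi=0$ and $\Lambda(\xi)>0$. Then
$$\int(\phi_\tau-h)\xi=\|\xi\|+\tau\Lambda(\xi)>\|\xi\|.$$
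By Theorem \ref{tmain}, $\Delta_1(\phi_\tau)>1$.

Suppose that $\sigma_1(\phi_\tau)>1$ for a sequence $\tau\to0$. For each $\tau$, the Schmidt decomposition gives an $\alpha$ and orthonormal pairs $f_1,f_2\in H_\alpha$ and $\eta_1,\eta_2\in H_{-\alpha}$ such that $[\int\phi_\tau f_j\eta_k\omega]$ is diagonal, with diagonal entries exceeding $1$. Put $\xi_{jk}=f_j\eta_k\omega$. Then $\|\xi[c]\|\le|c|^2\le\int\phi_\tau\xi[c]$, and consequently
$$\re\int\psi e\,\xi[c]\ge0,\qquad\re\int e\,\xi[c]\ge(1-\tau\|\psi\|_\infty)|c|^2.$$
Pass to weak$^*$ limits of these measures. The limits lie in $H^1\omega$, and the convergence is pointwise in $R$, so the identity $\xi_{11}\xi_{22}=\xi_{12}\xi_{21}$ persists. In the limit $\|\xi[c]\|\le|c|^2\le\re\int e\,\xi[c]$. Hence $\xi[c]$ lies in $\PP$ and has norm $|c|^2$. We have obtained a pencil on which $\Lambda\ge0$, contrary to Lemma \ref{lpencil}. Thus $\sigma_1(\phi_\tau)\le1$ for small $\tau$.

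After rescaling we have a continuous $\phi$ with $\sigma_1(\phi)<1<\Delta_1(\phi)$. These inequalities survive small uniform perturbations. By \cite{Ah} there is a non-constant $\Theta\in\OO$ with $|\Theta|=1$ on $\partial R$. By Runge's theorem we may assume that $\phi$ is meromorphic on $X$, with its only pole in $\bar R$ at a zero of $\Theta$. Then $\phi=w/\Theta^N$ for some $N\ge1$ and $w\in\OO$. Replace $\Theta^N$ by $B=(\Theta^N-s)/(1-s\Theta^N)$, where $s>0$ is a small regular value of $\Theta^N$. The values of $w$ at the zeros of $B$ in $R$ are the required data, by the proof of Theorem \ref{tpick}.
\end{proof}

Joining copies of this example shows that the loss in Theorem \ref{tcount} has the right order of growth.

\begin{theorem}\label{tloss}
For each $j\ge1$ there are a plane domain with $3j$ holes and a continuous symbol on its boundary such that $\sigma_j<\Delta_{2j-1}$.
\end{theorem}
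\begin{proof}
Let $\Omega$ be the unit disc with three disjoint closed discs removed, and take a continuous symbol on $\partial\Omega$ with $\sigma_1<1<\Delta_1$. Translate it to the tangent domains $\Omega_i=\Omega+2i$, $i=1,\dots,j$. After adding constants, the translates are restrictions of one continuous function $\phi$ on $\C$. Join the $\Omega_i$ by necks at the points of contact, to obtain smoothly bounded domains $R_n$ with $3j$ holes. As $n\to\infty$ let the necks shrink to these points, with $\partial R_n$ differing from $\Sigma=\bigcup\partial\Omega_i$ by arcs whose total length tends to $0$.

A sequence $f_n\in H^2(R_n)$ which is bounded in $L^2(|dz|)$ has a subsequence whose restrictions to $\Sigma\cap\partial R_n$ converge weakly to some $f\in L^2(\Sigma)$. By the Cauchy--Schwarz inequality the short arcs contribute nothing in the limit to integrals against bounded functions. Thus $f\,dz$ annihilates the rational functions with poles off $\bigcup\bar\Omega_i$. By Mergelyan's theorem it annihilates every function holomorphic near one $\bar\Omega_i$, vanishing at the contact points, and extended by zero to the other pieces. Hence $f\in H^2(\Omega_i)$ for each $i$, and $f_n\to f$ pointwise there by Cauchy's formula. If $\eta_n\to\eta$ in the same sense, then $f_n\eta_n\,dz\to f\eta\,dz$ weak$^*$ as measures. Indeed, every limit has the same Cauchy transform as $f\eta\,dz$ off $\Sigma$, a set of area zero.

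Suppose $\sigma_j>1$ on infinitely many $R_n$. Take $j+1$ Schmidt pairs, for parameters $\alpha_n\in[0,1]^{3j}$, and pass to limits. We obtain $\alpha$ and functions $f_k,\eta_k$ such that, for all $c\in\C^{j+1}$, the sums $f=\sum c_kf_k$ and $\eta=\sum\bar c_k\eta_k$ satisfy
$$\|f\|_\alpha\le|c|,\qquad\|\eta\|_{-\alpha}\le|c|,\qquad\int_\Sigma\phi f\eta\,dz\ge|c|^2.$$
So a direct sum of Hankel operators, one on each $\Omega_i$, has $j+1$ singular values which are at least $1$. This is impossible, as each summand has at most one.

Suppose next that $\|\phi-h_n\|_\infty\le1$, with $h_n\in H^\infty_{2j-1}(R_n)$, for infinitely many $n$. Take monic polynomial denominators $p_n$ with zeros in $R_n$. Limits of $p_n$ and $h_n$ give a monic $p$ of degree at most $2j-1$ and a function $h$ such that $|\phi-h|\le1$ on $\Sigma$ and $ph\in H^2(\Omega_i)$ for all $i$. Some $\Omega_i$ contains at most one zero of $p$. Removing boundary zeros as in the proof of Theorem \ref{tmain}, we get $h\in H^\infty_1(\Omega_i)$, a contradiction. Hence $\sigma_j\le1<\Delta_{2j-1}$ on $R_n$ for large $n$.
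\end{proof}

We do not know where the largest possible loss lies between $g/3$ and $g/2$.

\section{Matrix-valued functions}

Let $\Phi\in L^\infty(M_r)$, where $M_r$ denotes the $r\times r$ matrices. Define $\Delta_m(\Phi)$ to be the distance, in the essential supremum of the operator norm, from $\Phi$ to the functions $F\Theta^{-1}$. Here $F\in H^\infty(M_r)$, $\Theta\in M_r(\OO)$, and $\det\Theta$ has at most $m$ zeros in $R$ and none on $\partial R$. Thus poles are counted by McMillan degree.

As in \cite{B}, characters must be replaced by unitary representations. Let $\pi$ be the deck group of the universal covering $\D\to R$. For a homomorphism $\rho:\pi\to U(r)$ let $H_\rho$ consist of those $f\in H^2(\D,M_r)$ with $f\circ\gamma=f\rho(\gamma)^{-1}$ for all $\gamma\in\pi$. Norm it by $\|f\|^2=\int\tr(ff^*)|\omega|$, and let $\Gamma_\rho f$ be the class of $\Phi f$ modulo $H_\rho$. An \emph{equivariant functional} assigns to $\rho$ and $f\in H_\rho$ a row vector $\ell_\rho(f)\in\C^r$. We require it to be linear in $f$, to be jointly continuous in $\rho$ and $f\in H^2(\D,M_r)$, and to satisfy
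$$\ell_{U^*\rho U}(fU)=\ell_\rho(f)U\quad\text{for }U\in U(r).$$

\begin{theorem}\label{tmatrix}
$\Delta_m(\Phi)\le t$ if and only if there are $m$ equivariant functionals such that, for every $\rho$, we have $\|\Gamma_\rho f\|\le t\|f\|$ on their common kernel.
\end{theorem}

We shall use the Wiener--Masani theorem \cite{WM}. A bounded, uniformly positive definite matrix function $W$ on the circle equals $OO^*$, where $O$ and $O^{-1}$ are bounded and holomorphic in $\D$, and $O$ is unique up to a constant unitary factor on the right. With the normalization $O(0)>0$, the map $W\mapsto O$ is continuous from $L^\infty$ to $H^2$ \cite{Bar}.

\begin{proof}
Suppose $\|\Phi-F\Theta^{-1}\|_\infty\le t$. At a zero of $\det\Theta$ of order $k$, the holomorphy of $\Theta^{-1}v$ amounts to $k$ linear conditions on the jet of a column $v$. Apply these conditions to the columns of $f$ at one lift of each zero. This gives at most $m$ equivariant functionals. Their common kernel is $\Theta H_\rho$, and there $\|\Gamma_\rho f\|\le t\|f\|$.

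Suppose there is no such $F\Theta^{-1}$. We follow the proof of Theorem \ref{tmain}, replacing $X^m$ by the space $Y$ of chains of sheaves
$$\OO_X^r=\EE_0\supset\EE_1\supset\dots\supset\EE_m$$
on $X$ with successive quotients of length one. Each step is the choice of a point of $X$ and of a hyperplane in the fibre of the preceding bundle at that point. So $Y$ is a compact complex manifold of dimension $mr$, and the sheaves $\EE_m$ form a holomorphic vector bundle $\EE$ on $Y\times X$. The product of a small polydisc in $Y$ with a neighbourhood of $\bar R$ is Stein and has the homotopy type of a graph. By Grauert's Oka principle \cite{G}, $\EE$ has a holomorphic frame there. The columns of the frame form matrices $\Theta_y\in M_r(\OO)$, which take the place of $p_y$.

For each $y$, some $u\in\Theta_yM_r(\OO)$ satisfies
\begin{equation}\label{mcert}
\re\int\tr(\Phi u)\omega>t\int\tr|u|\,|\omega|.
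\end{equation}
Otherwise duality gives $H$ with $\|\Phi-H\|_\infty\le t$ and $H\Theta_y\in H^\infty(M_r)$. Write $\Theta_y=\Theta'\Theta''$, where $\Theta'$ is a frame for the sheaf obtained by omitting the modifications on $\partial R$. In $\bar R$ the function $\det\Theta''$ vanishes only on $\partial R$, and $H\Theta'\det\Theta''\in H^\infty(M_r)$. As before it follows that $H\Theta'\in H^\infty(M_r)$, contrary to assumption. Compactness now gives $\Delta_m(\Phi)>t$, and a partition of unity gives a continuous family $u_y$ satisfying \eqref{mcert}, locally of the form $\Theta_yv_y$.

Fix a Hermitian metric on $\EE$, with matrix $Q$ in the local frame. On $\partial R$ put
$$A=\Theta_y^*\Theta_y+\epsilon Q,\qquad B=v_yv_y^*+\epsilon Q^{-1},$$
and let $W$ be the unique positive solution of $WAW=B$. Then
$$\tr(AW)=\tr(W^{-1}B)=\tr(A^{1/2}BA^{1/2})^{1/2}.$$
This function is independent of the frame and tends uniformly to $\tr|u_y|$ as $\epsilon\to0$. For small $\epsilon$ its integral $I_y$ satisfies $\re\int\tr(\Phi u_y)\omega>tI_y$ for all $y$.

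Factor the lift of $W$ as $OO^*$, with $O(0)>0$. By uniqueness, $O\circ\gamma=O\rho(\gamma)^{-1}$ for a representation $\rho$, and $O$ and $\rho$ are continuous in $y$. Put $f_y=\Theta_yO\in H_\rho$ and $\eta=O^{-1}v_y$. Then $f_y\eta=u_y$, both factors have squared norm at most $I_y$, and $\int\tr(k\eta)\omega=0$ for all $k\in H_\rho$. Hence $\|\Gamma_\rho f_y\|>t\|f_y\|$.

A change of frame from $\Theta_y$ to $\Theta_yG$ replaces $W$ by $G^{-1}W(G^{-1})^*$. It therefore replaces $(\rho,f_y)$ by $(U^*\rho U,f_yU)$, for a unitary $U$ depending continuously on $y$ alone. These unitaries define a bundle $\mathcal L$ of rank $r$ on $Y$, and $m$ equivariant functionals give a section of $\mathcal L^{\oplus m}$.

Take in particular the first rows of $f$ at lifts of distinct points $b_1,\dots,b_m\in R$. This section vanishes exactly when $\EE_m$ is the sheaf of columns whose first entry vanishes at all the $b_k$. There are $m!$ such chains. Near each of them the section is a holomorphic map multiplied by a continuous invertible matrix, so each zero has positive index. Thus $\mathcal L^{\oplus m}$ has non-zero Euler number, and any $m$ equivariant functionals annihilate some $f_y$.
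\end{proof}

We end where we began, on the annulus. Here the topology disappears even for matrix functions.

\begin{corollary}\label{cann}
Let $R$ be an annulus centred at $0$, with $Z_1=z$, and let $\Gamma_\alpha$ be the Hankel operator of $\Phi\in L^\infty(M_r)$ on $H_\alpha\otimes\C^r$. Then
$$\Delta_m(\Phi)=\max_{0\le\alpha\le1}s_m(\Gamma_\alpha).$$
\end{corollary}
\begin{proof}
Restricting $\Gamma_\alpha$ to the subspaces $\Theta(H^2\otimes\C^r)$ shows that $s_m(\Gamma_\alpha)\le\Delta_m(\Phi)$. Let $t$ exceed the maximum. The construction in Theorem \ref{tcount}, with $g=1$, gives $m$ periodic functionals on $H^2\otimes\C^r$, on whose common kernel $\Gamma_\alpha$ has norm at most $t$. Let $\ell$ be one of them.

The group $\pi$ is cyclic, so each $f\in H_\rho$ has the form $f_0z^S$, where $f_0$ is single-valued and $S$ is a Hermitian matrix depending only on $\rho$. Write $S=\sum\alpha_ke_ke_k^*$, with the $e_k$ orthonormal, and put
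$$\ell_\rho(f)=\sum_k\ell_{\alpha_k}(f_0e_k)\,e_k^*.$$
By periodicity and linearity this is independent of the choices, and it is equivariant. It is continuous by the continuity of the functional calculus, since $S$ can locally be chosen continuous in $\rho$. Both $\|f\|^2$ and $\|\Gamma_\rho f\|^2$ split as sums over $k$. Hence the $m$ functionals so obtained satisfy the condition of Theorem \ref{tmatrix}, and $\Delta_m(\Phi)\le t$.
\end{proof}

\end{document}
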